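\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\oH}{\overline{\mathrm H}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{Partial Blow-up in the $SU(3)$ Toda System with Arbitrary Potentials: the Sharp Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
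We consider the $SU(3)$ Toda system with Neumann conditions on a compact surface with boundary. We look for solutions whose first component concentrates at prescribed numbers of interior and boundary points while the second stays bounded from above. Hu, Ahmedou and Bartsch obtained them from non-degenerate solutions of a shadow system. We replace non-degeneracy by topological stability and prove three things. (i) For every $\rho_2\in(0,2\pi)$, all such patterns occur on every surface and for all positive potentials. (ii) This is false for every $\rho_2\ge2\pi$. (iii) For every $\rho_2\notin2\pi\N$ and all potentials, blow-up at $m$ boundary points occurs when the boundary has more than $m$ components. We also show that existence can fail for an open set of potentials on surfaces of any genus.

\tableofcontents

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected Riemann surface of area one, with interior $\mathring\Sigma$ and a smooth boundary consisting of $b\ge1$ circles. We study the system
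\begin{equation}\label{toda}
\left\{\begin{aligned}
-\Delta_g u_1&=2\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Sigma V_1e^{u_1}}-1\Big)-\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Sigma V_2e^{u_2}}-1\Big)&&\text{in }\mathring\Sigma,\\
-\Delta_g u_2&=2\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Sigma V_2e^{u_2}}-1\Big)-\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Sigma V_1e^{u_1}}-1\Big)&&\text{in }\mathring\Sigma,\\
\partial_\nu u_1&=\partial_\nu u_2=0&&\text{on }\partial\Sigma .
\end{aligned}\right.
\end{equation}
Here $\rho_1,\rho_2>0$, and $V_1,V_2\in C^2(\Sigma)$ are positive. Solutions are taken in the space $\oH$ of $H^1$ functions of mean zero, with $\lan u,v\ran=\int_\Sigma\nabla u\cdot\nabla v$ and the associated norm $\|\cdot\|$.

The system is tied to holomorphic curves in $\C\mathbb P^2$ and to non-abelian Chern--Simons theory \cite{Dunne,JLW}. At a blow-up point the pair of local masses is, up to order, $(1,0)$, $(2,1)$ or $(2,2)$. The unit is $4\pi$ in the interior and $2\pi$ on the boundary \cite{JLW,HJM}. These three cases are called partial, asymmetric and full blow-up.

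Partial blow-up solutions were constructed by D'Aprile, Pistoia and Ruiz \cite{DPR} in planar domains, by Lee, Lin, Wei and Yang \cite{LLWY} on closed surfaces, and by Hu, Ahmedou and Bartsch \cite{HAB} for \eqref{toda}. All three works need a non-degenerate solution of a limit problem. Recently Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} computed the degree of the Toda system on closed surfaces. Their analysis allows several bubbles, for potentials chosen so that the limit problem is non-degenerate. For Neumann conditions, Hu and Zhu \cite{HZ} constructed asymmetric blow-up under a symmetry assumption, and Hu, Jevnikar and Moon \cite{HJM} proved existence at non-critical parameters when $b\ge2$. Our aim is to decide what happens to partial blow-up when nothing is assumed about the potentials.

Fix integers $m\ge1$ and $0\le k\le m$. Let $\Xi=\Xi_{k,m}$ be the set of $\xi\in\mathring\Sigma^k\times(\partial\Sigma)^{m-k}$ with distinct entries. Put $\varrho_j=8\pi$ for $j\le k$ and $\varrho_j=4\pi$ for $j>k$. We say that \emph{partial blow-up of type $(k,m)$ occurs at $\rho_2$} if there are solutions $(u_1^n,u_2^n)$ with parameters $(\rho_1^n,\rho_2^n)\to(2\pi(k+m),\rho_2)$, and a point $\xi\in\Xi$, such that
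\begin{equation}\label{pbu}
\sup_n\max_\Sigma u_2^n<\infty,\qquad
2\rho_1^n\frac{V_1e^{u_1^n}}{\int_\Sigma V_1e^{u_1^n}}\rightharpoonup\sum_{j=1}^m\varrho_j\delta_{\xi_j}\quad\text{as measures.}
\end{equation}

Let $G$ and $R$ be the Neumann Green and Robin functions, and write $\cG f=\int_\Sigma G(\cdot,x)f(x)\,dv_g(x)$. Define
\begin{gather*}
\cF(\xi)=\sum_j\varrho_j^2R(\xi_j)+\sum_{j\ne l}\varrho_j\varrho_lG(\xi_j,\xi_l)+2\sum_j\varrho_j\log V_1(\xi_j),\\
\tilde V_\xi=V_2e^{-\frac12\sum_j\varrho_jG(\cdot,\xi_j)},\qquad
T(\xi,w)=2\rho_2\frac{\tilde V_\xi e^w}{\int_\Sigma\tilde V_\xi e^w}.
\end{gather*}
The \emph{shadow system} for $(\xi,w)\in\Xi\times\oH$ consists of a singular mean field equation and a balance condition:
\begin{align}
w&=\cG T(\xi,w),\label{mf}\\
\nabla_{\xi_j}\cF(\xi)&=\varrho_j\nabla w(\xi_j),\qquad j=1,\dots,m.\label{bal}
\end{align}
Gradients at boundary points are tangential. The solutions are the critical points of
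\[
\Lambda(\xi,w)=\frac14\|w\|^2-\rho_2\log\int_\Sigma\tilde V_\xi e^w-\frac14\cF(\xi).
\]

The main theorem of \cite{HAB} produces partial blow-up from a non-degenerate solution of the shadow system, for $\rho_2\notin2\pi\N$. Our first result needs only a compact set of solutions which survives small perturbations of $\Lambda$. We call such a set \emph{stable} (Definition~\ref{stable}); a non-degenerate solution is an example.

\begin{thm}\label{thmA}
Let $\rho_2>0$ and let $K$ be a stable critical set of $\Lambda$. For every small $\lambda>0$ there is a solution of \eqref{toda}, with parameters $(\rho_{1,\lambda},\rho_2)$ and $\rho_{1,\lambda}\to2\pi(k+m)$, such that
\[
u_{1,\lambda}=W_\lambda-\tfrac12w_\lambda+o(1),\qquad u_{2,\lambda}=w_\lambda-\tfrac12W_\lambda+o(1)\qquad\text{in }H^1\cap L^\infty .
\]
Here $(\xi_\lambda,w_\lambda)$ approaches $K$ in $\Xi\times C^1(\Sigma)$, and $W_\lambda$ is a sum of $m$ projected bubbles of width comparable to $\sqrt\lambda$ centred at the entries of $\xi_\lambda$. Along a subsequence of any sequence $\lambda\to0$, these solutions satisfy \eqref{pbu}.
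\end{thm}

Stability can be verified without any information on the potentials.

\begin{thm}\label{thmB}
Let $V_1,V_2\in C^2(\Sigma)$ be arbitrary positive functions. In each of the following cases $\Lambda$ has a stable critical set, so partial blow-up of type $(k,m)$ occurs at $\rho_2$:
\begin{itemize}
\item[a)] $0<\rho_2<2\pi$ and $(k,m)$ is arbitrary;
\item[b)] $\rho_2\notin2\pi\N$, $k=0$ and $m<b$;
\item[c)] $\Sigma$ has positive genus, $2\pi n<\rho_2<2\pi(n+1)$ with $n$ even, $k=0$ and $m\le b$.
\end{itemize}
\end{thm}

In \cite{HAB} the conclusion in case a) is stated for small $\rho_2$, or for a dense set of potentials. One might hope that it holds for all $\rho_2\notin2\pi\N$. It does not.

\begin{thm}\label{thmC}
Let $\Sigma$ be the round hemisphere and $V_2\equiv1$. Partial blow-up of type $(k,m)$ does not occur at $\rho_2$ in any of the following cases:
\begin{itemize}
\item[a)] $2\pi\le\rho_2\le4\pi$, $(k,m)=(0,1)$, and $V_1$ is arbitrary;
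\item[b)] $4\pi<\rho_2<2\pi m$, $k=0$, and $V_1=e^{-A\cos\theta}$ on the equator, where $\theta$ is the longitude and $A\ge A_0(m,\rho_2)$;
\item[c)] $k+m$ is odd, $\rho_2=\pi(k+m+2)$, and $V_1$ is arbitrary.
\end{itemize}
Moreover, for every $\rho_2\in(2\pi,4\pi)$ there are surfaces of every genus, with $b=1$, on which type $(0,1)$ does not occur for any $V_1$ and any $V_2$ in a $C^2$-neighbourhood of $1$.
\end{thm}

\begin{cor}\label{cor}
Let $\rho_2>0$. Partial blow-up of every type occurs at $\rho_2$, on every surface and for all positive potentials, if and only if $\rho_2<2\pi$.
\end{cor}

The last part of Theorem~\ref{thmC} contradicts Corollary~1.3\,b) of \cite{HAB}. That statement asserts existence for a dense set of potentials when $\chi(\Sigma)<1$ and $\rho_2\in(2\pi,\infty)\setminus2\pi\N$. Its proof starts from a solution of \eqref{mf}, and in our examples \eqref{mf} has none. No result of \cite{HAB} is used below.

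We do not classify all the data for which a given type occurs when $\rho_2>2\pi$. In particular, for $b\ge2$ the types not covered by Theorem~\ref{thmB} remain open. The difficulty is that two points $\xi_j$ can collide while $w$ forms a bubble between them; compare \cite{LT,LLWYZ}.

To prove Theorem~\ref{thmA} we keep finitely many Fourier modes of $w$ among the variables of the reduced problem, in the manner of Amann and Zehnder \cite{AZ}. The bubbles and their linear theory follow \cite{EGP,DPR,HAB}. Theorem~\ref{thmB} comes from a min-max argument in $\xi$ and $w$ together. It uses Struwe's monotonicity trick \cite{St}, vanishing moments as in \cite{BM13}, and retractions onto curves as in \cite{BJMR,HJM}. Part a) of Theorem~\ref{thmC} rests on the obstruction of Tarantello \cite{T10} for the sphere with one singular source; see also \cite{BM13}. Part b) combines this obstruction with a second identity, which remains useful when points collide. Second-order information at collisions is also central in \cite{LLWYZ}.

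\section{Preliminary}

We pass to subsequences without relabelling. Integrals over $\Sigma$ are taken with respect to $dv_g$.

\subsection{The isothermal coordinates and Green's functions}

For interior points, let $\zeta$ be a holomorphic function without critical points on a neighbourhood of $\Sigma$ in its double; one exists by \cite{GN}. For boundary points, let $\zeta$ map a collar conformally onto $(\R/\mathbb Z)\times[0,\eps)$. In both cases $y_\xi=\zeta-\zeta(\xi)$ is a chart onto a disc or an upper half-disc, and moving $\xi$ translates the chart. We write $g=e^\varphi|d\zeta|^2$ and $y_j=y_{\xi_j}$. Coordinate derivatives are denoted by $\partial_i$. At $\xi_j$ the index $i$ takes the values $1,2$ if $j\le k$, and only the value $1$ if $j>k$.

The Green function solves $-\Delta_gG(\cdot,\xi)=\delta_\xi-1$ with zero normal derivative and zero mean. It is symmetric and bounded below. In an interior or a boundary chart, respectively,
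\begin{equation}\label{green}
G=-\frac{\log|y-y'|}{2\pi}+H,\qquad G=-\frac{\log|y-y'|+\log|y-\bar y'|}{2\pi}+H,
\end{equation}
where $H$ is smooth and symmetric. The Robin function is the limit of $G(x,\xi_j)+\frac4{\varrho_j}\log d_g(x,\xi_j)$ as $x\to\xi_j$. Thus $R(\xi_j)=H(\xi_j,\xi_j)+\frac2{\varrho_j}\varphi(\xi_j)$. For $w\in C^1(\Sigma)$ define, near $\xi_j$,
\[
\tau_j=\log(2V_1)-\tfrac12w+\varphi+\varrho_jH(\cdot,\xi_j)+\sum_{l\ne j}\varrho_lG(\cdot,\xi_l).
\]
By the symmetry of $G$ and $H$,
\begin{equation}\label{tau}
2\varrho_j\nabla\tau_j(\xi_j)=\nabla_{\xi_j}\cF(\xi)-\varrho_j\nabla w(\xi_j).
\end{equation}

The next fact is known, see \cite{HB}; the proof is short.

\begin{lem}\label{proper}
As $\xi$ leaves every compact subset of $\Xi$, we have $\cF(\xi)\to+\infty$ and $|\nabla\cF(\xi)|\to\infty$.
\end{lem}
\begin{proof}
Let $\xi\to\xi^*\notin\Xi$, and let $z_j$ be the coordinate of $\xi_j$ in a chart centred at $\xi_j^*$. By \eqref{green}, $\cF$ is a $C^1$ function plus a non-empty sum, with positive coefficients, of terms $-\log|z_j-z_l|$ and $-\log|z_j-\bar z_l|$ with $\xi_j^*=\xi_l^*$. Hence $\cF\to+\infty$. The vector field which dilates all the $z_j$ tends to zero, while the derivative of $\cF$ along it tends to a negative constant.
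\end{proof}

\subsection{The stable critical sets}

By the Moser--Trudinger inequality $\Lambda$ is $C^1$ on $\Xi\times\oH$, and
\begin{equation}\label{grad}
\nabla_w\Lambda=\tfrac12(w-\cG T),\qquad
\nabla_{\xi_j}\Lambda=\tfrac14\big(\varrho_j\nabla(\cG T)(\xi_j)-\nabla_{\xi_j}\cF\big).
\end{equation}
Let $Y_N\subset\oH$ be the span of the first $N$ non-constant Neumann eigenfunctions. Let $P_N$ be the orthogonal projection onto $Y_N$, and $Q_N=1-P_N$.

\begin{defi}\label{stable}
A compact set $K\subset\Xi\times\oH$ of critical points of $\Lambda$ is \emph{stable} if for every neighbourhood $U$ of $K$ and every $N$ there is $\eps>0$ with the following property. Whenever $h\in C_c^1(\Xi\times Y_N)$ and $\|h\|_{C^1}<\eps$, the functional $\Lambda(\xi,w)+h(\xi,P_Nw)$ has a critical point in $U$.
\end{defi}

In local coordinates the map $(\nabla_\xi\Lambda,2\nabla_w\Lambda)$ is a compact perturbation of the identity. An isolated zero of non-zero degree is therefore stable. This applies to every non-degenerate solution of the shadow system.

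\subsection{The properties of the shadow system}

We first show that the shadow system is a necessary condition, by the symmetrization argument of \cite{OS}.

\begin{lem}\label{nec}
If partial blow-up of type $(k,m)$ occurs at $\rho_2$, then \eqref{mf}--\eqref{bal} has a solution.
\end{lem}
\begin{proof}
Put $\mu_i^n=2\rho_i^nV_ie^{u_i^n}/\int V_ie^{u_i^n}$, $v^n=\cG\mu_1^n$ and $w^n=\cG\mu_2^n$. Then $u_1^n=v^n-\frac12w^n$ and $u_2^n=w^n-\frac12v^n$. By \eqref{pbu} and Jensen's inequality, $\mu_2^n$ is bounded in $L^\infty$. So $w^n\to w$ in $C^1$. Also $v^n\to\sum\varrho_jG(\cdot,\xi_j)$ almost everywhere. Dominated convergence gives \eqref{mf}.

Let $\chi$ be a cut-off function in the chart $y_j$, equal to $1$ near $\xi_j$ and to $0$ near the other points. The identity $\int\partial_i(\chi e^\varphi\mu_1^n)\,dy=0$ can be written as
\[
\int_\Sigma\big[\partial_i\chi+\chi\,\partial_i(\varphi+\log V_1-\tfrac12w^n)\big]\mu_1^n
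+\frac12\iint\big[\chi(x)\partial_i+\chi(x')\partial_i'\big]G(x,x')\,\mu_1^n(x)\mu_1^n(x')=0 .
\]
By \eqref{green} the kernel in the double integral is bounded, and continuous near each pair $(\xi_l,\xi_{l'})$. Near $(\xi_j,\xi_j)$ it equals $(\partial_i+\partial'_i)H$. In the limit we get $\varrho_j\partial_i\tau_j(\xi_j)=0$, which is \eqref{bal} by \eqref{tau}.
\end{proof}

\begin{prop}\label{minmax}
In each case of Theorem~\ref{thmB}, $\Lambda$ has a stable critical set.
\end{prop}
\begin{proof}
Let $n=\lfloor\rho_2/2\pi\rfloor$. We choose a connected component $\Omega$ of $\Xi$, an integer $q$, a closed curve $\gamma$, and a continuous map $\mathfrak p:\Sigma\to S^1$ which restricts to a homeomorphism on $\gamma$.
\begin{itemize}
\item In case a), $\Omega$ is arbitrary and $q=0$; no curve is needed.
\item In case b), $\gamma$ is a boundary circle, $\Omega$ is a product of $m$ other distinct boundary circles, and $q=n$. The map $\mathfrak p$ exists because $b\ge2$.
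\item In case c), $\Omega$ is a product of $m$ distinct boundary circles, $\gamma$ is a non-separating simple curve in $\mathring\Sigma$, and $q=n/2$. We take $\mathfrak p=1$ near $\partial\Sigma$.
\end{itemize}
Let $D\subset\C^q$ be the convex hull of $\{(z,\dots,z^q):|z|=1\}$. By Carath\'eodory's theorem \cite{Ca}, $0$ is an interior point of $D$. Moreover, taking the first $q$ moments maps the probability measures on $S^1$ with at most $q$ points of support homeomorphically onto $\partial D$. Define
\[
\mathfrak m(w)=\int_\Sigma(\mathfrak p,\dots,\mathfrak p^q)e^w\Big/\int_\Sigma e^w .
\]
For $q=0$ we have $D=\{0\}$, $\partial D=\emptyset$ and $\mathfrak m=0$. Fix $\xi^0\in\Omega$.

\smallskip\noindent
\emph{Step 1. The number $c_*=\inf\{\Lambda(\xi^0,w):\mathfrak m(w)=0\}$ is finite.}

We use the improved Moser--Trudinger inequality \cite{CL,Dj} on a closed surface. Suppose that $n+1$ sets at mutual distance at least $\eps$ each carry a fraction at least $\eps$ of $\int e^w$. Then for every $\eps'>0$,
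\[
\log\int e^{w-\bar w}\le\frac{1+\eps'}{16\pi(n+1)}\int|\nabla w|^2+C(\eps,\eps').
\]

The probability measures on $S^1$ whose first $q$ moments vanish form a compact set, and each has at least $q+1$ points in its support. So each gives a uniformly positive mass to $q+1$ uniformly separated arcs. Apply this to the image of $e^w/\int e^w$ under $\mathfrak p$, and pull the arcs back to the double of $\Sigma$. In case b) we obtain $n+1$ separated sets. In case c) at least $q$ of the preimages stay away from $\partial\Sigma$ and count twice, so we obtain $2q+1=n+1$ sets. In case a) we take the whole double. Hence $\mathfrak m(w)=0$ implies
\[
\log\int_\Sigma e^w\le\frac{1+\eps'}{8\pi(n+1)}\|w\|^2+C.
\]
Since $\tilde V_{\xi^0}$ is bounded and $\rho_2<2\pi(n+1)$, the claim follows.

\smallskip\noindent
\emph{Step 2. Test functions.}

Identify $S^1$ with $\gamma$. If $t\in\partial D$ corresponds to the measure $\sum t_i\delta_{x_i}$, put
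\[
\psi_t=\log\sum t_i\big(1+\kappa^2d_g(\cdot,x_i)^2\big)^{-2},\qquad w_t=\psi_t-\int_\Sigma\psi_t .
\]
With $d=\min_id_g(\cdot,x_i)$ we have $|\nabla\psi_t|\le\min(C\kappa,4/d)$ and $\psi_t\le-4\log(\kappa d)$. Also $\tilde V_\xi$ is bounded away from zero near $\gamma$, uniformly for $\xi\in\Omega$. Therefore
\[
\|w_t\|^2\le16\pi n\log\kappa+C,\qquad\log\int_\Sigma\tilde V_\xi e^{w_t}\ge2\log\kappa-C .
\]
So $\Lambda(\xi,w_t)\le(4\pi n-2\rho_2)\log\kappa+C$. Moreover $\mathfrak m(w_t)\to t$ uniformly as $\kappa\to\infty$. Fix $\kappa$ so large that $\Lambda(\xi,w_t)\le c_*-5$ on $\Omega\times\partial D$, and that $t\mapsto\mathfrak m(w_t)$ is homotopic in $\C^q\setminus\{0\}$ to the inclusion of $\partial D$. Extend to $D$ by $w_{st}=sw_t$ for $0\le s\le1$. For $q=0$ put $w_0=0$. Let $\beta_0(\xi,t)=(\xi,w_t)$.

\smallskip\noindent
\emph{Step 3. Critical points of a perturbed functional.}

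Fix $N$ and $h\in C^1_c(\Xi\times Y_N)$ with $\|h\|_{C^1}\le1$. For $\sigma>0$ with $\sigma\max_D\|w_t\|^2\le1$, set
\[
\Lambda_\sigma=\Lambda+h(\xi,P_Nw)+\sigma\|w\|^2 .
\]
Jensen's inequality gives
\begin{equation}\label{upper}
\Lambda_\sigma\le(\tfrac14+\sigma)\|w\|^2-\tfrac14\cF(\xi)+C .
\end{equation}
Let $\Gamma$ be the set of maps $\beta:\Omega\times D\to\Omega\times\oH$ which are homotopic to $\beta_0$ by a homotopy that is stationary on $\Omega\times\partial D$ and outside a compact set. For $\beta=(\beta^1,\beta^2)\in\Gamma$, the map $(\beta^1,\mathfrak m\circ\beta^2)$ has degree one over $(\xi^0,0)$. Hence
\[
c_*-1\le c_\sigma:=\inf_{\beta\in\Gamma}\ \sup\Lambda_\sigma\circ\beta<\infty .
\]
On $\Omega\times\partial D$ we have $\Lambda_\sigma\circ\beta_0\le c_\sigma-2$. By \eqref{upper} and Lemma~\ref{proper}, the same holds outside a compact subset of $\Omega\times D$.

The function $c_\sigma$ is non-decreasing. Take a point $\sigma$ where its derivative $c'_\sigma$ exists. For $\sigma'\downarrow\sigma$ choose $\beta\in\Gamma$ with $\sup\Lambda_{\sigma'}\circ\beta\le c_{\sigma'}+\sigma'-\sigma$. At the points of the image of $\beta$ where $\Lambda_\sigma\ge c_\sigma-(\sigma'-\sigma)$, we then have $\|w\|^2\le c'_\sigma+3$. Consider the set
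\[
\{\|w\|^2\le c'_\sigma+4,\ |\Lambda_\sigma-c_\sigma|\le1\}.
\]
On it $\xi$ stays in a compact subset of $\Omega$, by \eqref{upper}. If $\nabla\Lambda_\sigma$ were bounded away from zero on this set, a pseudo-gradient flow supported there would deform $\beta$, within $\Gamma$, below the level $c_\sigma$. So the set contains a Palais--Smale sequence. By \eqref{grad} and the compactness of $w\mapsto e^w$, it converges to a critical point of $\Lambda_\sigma$.

\smallskip\noindent
\emph{Step 4. Conclusion.}

At such a critical point, $(1+4\sigma)w+2\nabla_wh=\cG T(\xi,w)$, where $\nabla_wh\in Y_N$. Thus $\tilde w=w+\frac2{1+4\sigma}\nabla_wh$ solves \eqref{mf} with parameter $\rho_2/(1+4\sigma)$ and potential $V_2e^{w-\tilde w}$. By Proposition~\ref{apriori}, $T(\xi,w)$ is bounded in $L^\infty$, uniformly in $h$ and in small $\sigma$. So $w$ is bounded in $W^{2,4}$. By \eqref{grad}, $\nabla\cF(\xi)$ is bounded too. By Lemma~\ref{proper}, these critical points lie in a fixed compact subset of $\Omega\times\oH$.

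Letting $\sigma\to0$, we find a critical point of $\Lambda+h$ in that compact set. The same bounds show that the set $K$ of all critical points of $\Lambda$ in $\Omega\times\oH$ is compact. As $\|h\|_{C^1}\to0$, the critical points just found approach $K$. Hence $K$ is stable.
\end{proof}

The non-existence results rest on two identities.

\begin{lem}\label{ident}
Let $\Sigma$ be the round hemisphere, $V_2\equiv1$, $k=0$ and $\nu=\rho_2/2\pi$. Let $w$ solve \eqref{mf}. Let $\theta_j$ be the longitude of $\xi_j$, and put $p_j=\partial_\theta w(\xi_j)$ and $c_{jl}=\cot\frac{\theta_j-\theta_l}2$. Then, for some $\vartheta\in(0,1)$,
\begin{equation}\label{I}
\sum_j\Big(\sin^2\frac{\theta_j}2-\frac{p_j\sin\theta_j}{4\nu}\Big)=(1-\vartheta)(m+1-\nu)+\vartheta(\nu-1).
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{II}
\Big|\frac12p_j^2+\sum_{l\ne j}c_{jl}(p_j-p_l)+\frac12\sum_lp_l\sin(\theta_j-\theta_l)\Big|\le C(m,\nu).
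\end{equation}
\end{lem}
\begin{proof}
Project $\Sigma$ stereographically onto the upper half-plane, so that $\xi_j$ becomes $x_j=\tan(\theta_j/2)$. Then $dv_g=\frac2\pi(1+|z|^2)^{-2}dA$, where $dA$ is Lebesgue measure, and
\begin{equation}\label{hemi}
G(z,x)=-\frac1{2\pi}\log\frac{|z-x|^2}{(1+|z|^2)(1+x^2)}+\text{const}\qquad(x\in\R).
\end{equation}
Extend $w$ evenly to $\C$. Put $U=w-2\nu\log(1+|z|^2)$ and $\beta=2\nu-m-2$. Equation \eqref{mf} becomes
\[
-\Delta U=\mu:=C(1+|z|^2)^\beta e^U\prod_l|z-x_l|^2,\qquad\int_\C\mu\,dA=8\pi\nu,\qquad\mu=O(|z|^{-4}).
\]
A point $x_l=\infty$ is omitted from products and sums in the variable $z$. Let $\Phi=\partial_zU$ and $\Phi_l=\Phi(x_l)$. Then
\[
\Phi(z)=-\frac1{4\pi}\int\frac{\mu(z')}{z-z'}\,dA(z'),\qquad\Phi_l=\frac{p_l-2\nu x_l}{1+x_l^2}.
\]
Let $X(z)=z$, or let $X(z)=1/z$ in case some $x_j$ is $0$. Then $X\mu$ is locally Lipschitz and $\int\partial_z(X\mu)\,dA=0$. After symmetrizing the term containing $\Phi$, this reads
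\begin{equation}\label{master}
\int\Big[X'+X\sum_l\frac1{z-x_l}+\frac{\beta X\bar z}{1+|z|^2}\Big]\mu
=\frac1{8\pi}\iint\frac{X(z)-X(z')}{z-z'}\mu(z)\mu(z').
\end{equation}
We use repeatedly that $\int\mu/(z-x_l)=4\pi\Phi_l$.

Take $X=z$. Let $\vartheta$ be the $\mu$-average of $|z|^2/(1+|z|^2)$, and let $m'$ be the number of finite $x_l$. Then \eqref{master} gives
\[
-\sum_lx_l\Phi_l=2\nu(m'+1-\nu+\beta\vartheta).
\]
Since $x_l\Phi_l=\frac12p_l\sin\theta_l-2\nu\sin^2\frac{\theta_l}2$, this is \eqref{I}. A point at infinity adds $1$ to both sides of \eqref{I}.

For \eqref{II}, rotate so that $x_j=0$ and take $X=1/z$. The term $X'$ cancels the term $l=j$. The right side of \eqref{master} is $-2\pi\Phi_j^2$. Partial fractions give
\[
\frac12\Phi_j^2-\sum_{l\ne j}\frac{\Phi_j-\Phi_l}{x_l}=-\frac\beta{4\pi}\int\frac{\bar z\,\mu}{z(1+|z|^2)} .
\]
The right side has modulus at most $2\nu|\beta|$. Finally $\Phi_j=p_j$, $-1/x_l=c_{jl}$, and
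\[
c_{jl}(p_j-\Phi_l)=c_{jl}(p_j-p_l)+\tfrac12p_l\sin(\theta_j-\theta_l)-2\nu\cos^2\tfrac{\theta_j-\theta_l}2 .
\]
A point at infinity contributes nothing to \eqref{II}.
\end{proof}

\subsection{The approximate solutions}

Substitute $u_1=v-\frac12w$ and $u_2=w-\frac12v$. Then \eqref{toda}, with $\rho_1=\lambda\int_\Sigma V_1e^{u_1}$, becomes $r_1=r_2=0$, where
\begin{equation}\label{res}
r_1=v-\cG\big(2\lambda V_1e^{v-w/2}\big),\qquad
r_2=w-\cG\Big(2\rho_2\frac{V_2e^{w-v/2}}{\int_\Sigma V_2e^{w-v/2}}\Big).
\end{equation}

Fix an open set $\cD\Subset\Xi$ and a ball $\cB=\{w\in\oH\cap C^1:\|w\|_{C^1}<B\}$. All estimates below are uniform for $(\xi,w)\in\cD\times\cB$. Let $\chi_j=\chi(|y_j|/r_0)$ be cut-off functions with disjoint supports, equal to $1$ for $|y_j|\le r_0$ and to $0$ for $|y_j|\ge2r_0$. Put $\delta=\sqrt\lambda$ and
\begin{gather*}
\delta_j^2=\frac\lambda8e^{\tau_j(\xi_j)},\qquad
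\omega_j=\chi_je^{-\varphi}\frac{8\delta_j^2}{(\delta_j^2+|y_j|^2)^2},\qquad
Z_j^0=\frac{\delta_j^2-|y_j|^2}{\delta_j^2+|y_j|^2},\qquad
Z_j^i=\frac{\delta_j(y_j)_i}{\delta_j^2+|y_j|^2},\\
PU_j=\cG\omega_j,\qquad PZ_j^i=\cG(\omega_jZ_j^i),\qquad
\omega=\sum_j\omega_j,\qquad W=\sum_jPU_j .
\end{gather*}
The error of the approximation is $\cR=2\lambda V_1e^{W-w/2}-\omega$. The widths $\delta_j$ depend on $w$, which is not assumed to solve any equation.

We use the norm $\|f\|_*=\|\nabla f\|_{L^2}+\|f\|_{L^\infty}$, for which $H^1\cap L^\infty$ is a Banach algebra. We write $X\lesssim Y$ if $X\le C_\eps\delta^{-\eps}Y$ for every $\eps>0$. A dot denotes the derivative in any direction $(\dot\xi,\dot w)$ with $|\dot\xi|\le\delta$ and $\|\dot w\|_{C^1}\le1$. Thus $\dot\delta_j=O(\delta)$. The expansions we need are proved in Lemmas~\ref{exp} and~\ref{err}.

\section{Finite dimensional reduction}

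\subsection{The linearized problem}

Let $\cK$ be the span of the $PZ_j^i$ with $i\ge1$, and let $\Pi$ be the orthogonal projection of $\oH$ onto $\cK^\perp$. By Lemma~\ref{exp}, these functions are bounded in $\|\cdot\|_*$, and their Gram matrix tends to a positive diagonal matrix. Hence $\Pi$ is uniformly bounded in $\|\cdot\|_*$. Put $L\phi=\phi-\cG(\omega\phi)$.

\begin{lem}\label{lin}
For small $\lambda$, the operator $\Pi L$ is invertible on $\cK^\perp\cap L^\infty$, and $\|\phi\|_*\lesssim\|\Pi L\phi\|_*$ there.
\end{lem}
\begin{proof}
Put $\ell=|\log\delta|$. It suffices to show that $\|\phi\|\le C\ell\|\Pi L\phi\|$ on $\cK^\perp$. Indeed, the Fredholm alternative then gives invertibility, and the bound in $\|\cdot\|_*$ follows from $\phi=\Pi L\phi+\Pi\cG(\omega\phi)$ and \eqref{Gest}.

Suppose that along a sequence $\lambda\to0$ we have $\phi\in\cK^\perp$, $\|\phi\|=1$ and $\ell\|\Pi L\phi\|\to0$. Note that $\int\omega|\phi|\lesssim1$. For $i\ge1$, Lemma~\ref{exp} and the condition $\int\omega_jZ_j^i\phi=0$ give $\lan L\phi,PZ_j^i\ran=O(\delta^{1/2})$. So $\ell\|L\phi\|\to0$. The same lemma gives $\lan L\phi,PZ_j^0\ran=-\int\omega_j\phi+O(\delta)$. Hence
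\begin{equation}\label{mean}
\int_\Sigma\omega_j\phi=o(1/\ell).
\end{equation}

Let $\phi_j(y)=\phi(y_j^{-1}(\delta_jy))$ for $|y|\le2r_0/\delta_j$, reflected evenly if $j>k$. Extend it to the plane by inversion in the boundary circle, and regard it as a function on $S^2$. Its Dirichlet integral is bounded. By \eqref{mean} and the Poincar\'e inequality, $\phi_j$ is bounded in $H^1(S^2)$. So it converges weakly there and strongly in $L^2(S^2)$. Testing $L\phi$ with rescaled compactly supported functions shows that the limit solves $-\Delta\phi_j^*=8(1+|y|^2)^{-2}\phi_j^*$. It is therefore a first spherical harmonic. The orthogonality conditions, and evenness if $j>k$, leave
\[
\phi_j^*=a_j\frac{1-|y|^2}{1+|y|^2}.
\]

Since $\|PU_j\|^2=O(\ell)$, we have $\lan L\phi,PU_j\ran\to0$. By \eqref{mean} this means that $\int\omega\phi\,PU_j\to0$. Insert \eqref{PU}. The term $-4\log\delta_j$ contributes $o(1)$ by \eqref{mean}. The terms which are continuous at the points $\xi_l$ contribute $o(1)$, since each $\phi_l^*$ has mean zero on $S^2$. What remains is
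\[
a_j\int_{\R^2}\frac{1-|y|^2}{(1+|y|^2)^3}\log(1+|y|^2)\,dy=0 .
\]
The integral equals $-\pi/2$, so $a_j=0$. Then $1=\lan L\phi,\phi\ran+\int\omega\phi^2\to0$, a contradiction.
\end{proof}

\subsection{The nonlinear problem}

We first solve the equation for $v$, modulo $\cK$, with $w$ as a parameter.

\begin{prop}\label{first}
For small $\lambda$ there is a $C^1$ map $(\xi,w)\mapsto\phi\in\oH\cap L^\infty$ on $\cD\times\cB$, with $\phi\in\cK^\perp$, such that $v=W+\phi$ satisfies $r_1=\sum_{j,\,i\ge1}c_j^iPZ_j^i$. Moreover,
\[
\|\phi\|_*+\|\dot\phi\|_*+|c|\lesssim\delta .
\]
\end{prop}
\begin{proof}
The equation is
\begin{equation}\label{nonlin}
r_1=L\phi-\cG\big(\cR e^\phi+\omega(e^\phi-1-\phi)\big)=\sum c_j^iPZ_j^i .
\end{equation}
By Lemma~\ref{lin} and \eqref{Gest}, the map $\phi\mapsto(\Pi L)^{-1}\Pi\cG(\cR e^\phi+\omega(e^\phi-1-\phi))$ is a contraction of the ball $\|\phi\|_*\le\delta^{1/2}$ in $\cK^\perp$. Its fixed point satisfies $\|\phi\|_*+|c|\lesssim\delta$. The implicit function theorem, applied to \eqref{nonlin} together with the orthogonality conditions, shows that $(\phi,c)$ is $C^1$. Differentiating, we get
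\[
L\dot\phi=\cG\big(\dot\cR e^\phi+\dot\omega(e^\phi-1)\big)+\cG\big((\cR e^\phi+\omega(e^\phi-1))\dot\phi\big)+\sum c_j^i(PZ_j^i)^{\textstyle\cdot}+\sum\dot c_j^iPZ_j^i .
\]
We also have $\lan\dot\phi,PZ_j^i\ran=-\lan\phi,(PZ_j^i)^{\textstyle\cdot}\ran$, so $\|\dot\phi-\Pi\dot\phi\|_*\lesssim\delta$. Lemma~\ref{lin} and \eqref{Gest} now give $\|\dot\phi\|_*\lesssim\delta+\delta\|\dot\phi\|_*$.
\end{proof}

Next we solve for the high modes of $w$. With $v=W+\phi$, put
\[
T_\lambda(\xi,w)=2\rho_2\frac{V_2e^{w-v/2}}{\int_\Sigma V_2e^{w-v/2}}.
\]
By \eqref{PU},
\[
e^{-W/2}=\prod_j(\delta_j^2+|y_j|^2)^{\chi_j}e^{-\frac12(\varrho_jH_j+E_j)} .
\]
In $C^1(\Sigma)$ this function is $O(\delta)$-close to $\tilde V_\xi/V_2$, its derivative in $w$ is $O(\delta)$, and its derivative in $\xi$ is bounded. With Proposition~\ref{first} we obtain
\begin{equation}\label{Tl}
\|T_\lambda-T\|_*+\|D_w(T_\lambda-T)\|\lesssim\delta,\qquad\|D_\xi T_\lambda\|_*\lesssim1 ,
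\end{equation}
where the derivative in $w$ is measured from $C^1$ to $H^1\cap L^\infty$.

The operator $\cG:\oH\to C^1$ is compact, it commutes with $Q_N$, and $Q_N\to0$ strongly on $\oH$. Hence the norm of $Q_N\cG:H^1\to C^1$ tends to zero. Fix $N$ so large that, on $\cD\times\cB$,
\[
\|Q_N\cG T\|_{C^1}\le\tfrac12,\qquad\|Q_N\cG D_wT\|_{C^1\to C^1}\le\tfrac14 .
\]
Let $\cO=\cD\times\{a\in Y_N:\|a\|_{C^1}<B-2\}$. For $(\xi,a)\in\cO$ consider the equations
\begin{equation}\label{second}
w=a+\tfrac12P_N\phi(\xi,w)+Q_N\cG T_\lambda(\xi,w),\qquad\qquad w=a+Q_N\cG T(\xi,w).
\end{equation}
For small $\lambda$, both right sides are contractions of the ball $\|w\|_{C^1}\le B-1$. Call the fixed points $w_\lambda(\xi,a)$ and $w_0(\xi,a)$. They are $C^1$ in $(\xi,a)$ and bounded in $W^{2,4}\subset C^{1,1/2}$. By \eqref{Tl} and Proposition~\ref{first},
\begin{equation}\label{wl}
\|w_\lambda-w_0\|_{C^1}\lesssim\delta,\qquad\|Dw_\lambda\|_{C^1}\lesssim1 .
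\end{equation}
Evaluate $v,u_1,u_2,r_1,r_2$ at $(\xi,w_\lambda(\xi,a))$. Then \eqref{second} gives
\begin{equation}\label{key}
r_2\in Y_N,\qquad P_Nu_2=a-\tfrac12P_NW .
\end{equation}
The term $\frac12P_N\phi$ was put in \eqref{second} to remove $\phi$ from the second identity.

\section{The reduced functional and its expansion}

With $u_1,u_2$ as above, define on $\cO$
\begin{align*}
\tilde E_\lambda(\xi,a)&=\frac13\big(\|u_1\|^2+\|u_2\|^2+\lan u_1,u_2\ran\big)-\lambda\int_\Sigma V_1e^{u_1}-\rho_2\log\int_\Sigma V_2e^{u_2},\\
\Lambda_0(\xi,a)&=\Lambda(\xi,w_0(\xi,a)).
\end{align*}

\begin{prop}\label{red}
As $\lambda\to0$, $D\tilde E_\lambda\to D\Lambda_0$ uniformly on $\cO$. For small $\lambda$, at every critical point of $\tilde E_\lambda$ we have $r_1=r_2=0$.
\end{prop}
\begin{proof}
Let $d$ denote the derivative in a unit direction $(d\xi,da)$. From \eqref{res} and \eqref{key},
\[
d\tilde E_\lambda=\tfrac12\lan r_1,du_1\ran+\tfrac12\lan r_2,du_2\ran
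=\tfrac12\lan r_1,du_1\ran+\tfrac12\lan r_2,da\ran-\tfrac14\lan r_2,dW\ran .
\]
By \eqref{wl} and Proposition~\ref{first}, $\|dw\|_{C^1}+\|d\phi\|_*+|d\log\delta_j|\lesssim1$. By Lemma~\ref{exp},
\[
dW=\sum_{j,\,i\ge1}\frac4{\delta_j}PZ_j^i\,d\xi_j^i-2\sum_jPZ_j^0\,d\log\delta_j+O(\delta^2)\quad\text{in }C^1 .
\]
Taylor expansion, oddness and the formula $\int_{\R^2}8y_i^2(1+|y|^2)^{-3}dy=2\pi$ show that, for $f$ bounded in $C^{1,1/2}$ and $i\ge1$,
\begin{equation}\label{taylor}
\int_\Sigma\omega_jZ_j^if=\frac{\varrho_j\delta_j}4\partial_if(\xi_j)+O(\delta^{3/2}),\qquad\int_\Sigma\omega_jZ_j^0f=O(\delta).
\end{equation}
Apply this to $r_2$, which lies in the fixed finite dimensional space $Y_N$. We get
\begin{equation}\label{dE}
d\tilde E_\lambda=\sum_{j,\,i\ge1}\Big(\frac2{\delta_j}\lan r_1,PZ_j^i\ran-\frac{\varrho_j}4\partial_ir_2(\xi_j)\Big)d\xi_j^i+\frac12\lan r_2,da\ran+e,
\end{equation}
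where $|e|\lesssim|c|+\delta^{1/2}\|r_2\|$.

At a critical point, the directions with $d\xi=0$ give $\|r_2\|\lesssim|c|$. The directions with $da=0$ give $|c|/\delta\lesssim|c|+\|r_2\|$. So $c=0$ and $r_2=0$ for small $\lambda$.

It remains to find the limit of \eqref{dE}. Since $r_2$ is bounded and $|c|\lesssim\delta$, we have $e\to0$. By Lemma~\ref{exp} and orthogonality, $|\int\omega\phi\,PZ_j^i|\lesssim\delta^2$. Then \eqref{nonlin}, \eqref{Rform} and \eqref{taylor} give
\[
\lan r_1,PZ_j^i\ran=-\int_\Sigma\cR\,PZ_j^i+O(\delta^{3/2})=-\frac{\varrho_j\delta_j}4\partial_i\tau_j(\xi_j)+O(\delta^{3/2}).
\]
By \eqref{tau}, the coefficient of $d\xi_j^i$ in \eqref{dE} is therefore
\[
\tfrac14\big(\varrho_j\partial_i(w_\lambda-r_2)(\xi_j)-\partial_{\xi_j^i}\cF\big)+o(1).
\]
Now $w_\lambda-r_2=\cG T_\lambda\to\cG T(\xi,w_0)$ and $r_2\to w_0-\cG T(\xi,w_0)$ in $C^1$. Since $\nabla_w\Lambda(\xi,w_0)\in Y_N$ and $P_Nw_0=a$, formula \eqref{grad} identifies the limit of \eqref{dE} with $d\Lambda_0$.
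\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{mf}, $K$ is compact in $\Xi\times C^1$. Choose $\cD$ and $B$ so that $\xi\in\cD$ and $\|w\|_{C^1}<B-4$ on $K$. Then $K'=\{(\xi,P_Nw):(\xi,w)\in K\}$ is a compact subset of $\cO$. Take $\eta\in C_c^\infty(\cO)$ equal to $1$ near $K'$. By Proposition~\ref{red} there are locally constant functions $C_\lambda$ on $\cO$ such that
\[
h_\lambda=\eta\,(\tilde E_\lambda-\Lambda_0-C_\lambda)\to0\quad\text{in }C^1 .
\]
By stability, $\Lambda(\xi,w)+h_\lambda(\xi,P_Nw)$ has critical points $(\xi,w)$ which approach $K$ as $\lambda\to0$. With $a=P_Nw$ they satisfy $w=a+Q_N\cG T(\xi,w)$. So they approach $K$ in $\Xi\times C^1$ too, and $w=w_0(\xi,a)$ for small $\lambda$. It follows that $(\xi,a)$ is a critical point of $\Lambda_0+h_\lambda$. Near $K'$ this function is $\tilde E_\lambda-C_\lambda$. Proposition~\ref{red} now gives a solution of \eqref{toda}.

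The expansions follow from Proposition~\ref{first} and \eqref{wl}. Since $W$ is bounded below, $u_2$ is bounded above. Finally $2\lambda V_1e^{u_1}=(\omega+\cR)e^\phi$ and $\|\cR\|_{L^1}\to0$. This gives \eqref{pbu} and the limit of $\rho_{1,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Combine Proposition~\ref{minmax} with Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{nec}, it suffices to show that the shadow system has no solution. We use the notation of Lemma~\ref{ident}.

a) Rotate so that $\theta_1=0$. The left side of \eqref{I} vanishes, while the right side is positive for $m=1$ and $1\le\nu\le2$. So \eqref{mf} has no solution.

b) Here $2<\nu<m$. Suppose that solutions exist along a sequence $A\to\infty$. Put $S_j=\sum_{l\ne j}c_{jl}$. The Robin function is constant on the equator, so by \eqref{hemi} the balance condition reads
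\begin{equation}\label{balh}
p_j+4S_j=2A\sin\theta_j .
\end{equation}
For any $C^1$ function $f$ on the circle,
\[
\sum_jS_jf(\theta_j)=\sum_{j<l}c_{jl}\big(f(\theta_j)-f(\theta_l)\big)=O(\|f\|_{C^1}).
\]
By \eqref{I}, the sum $\sum p_j\sin\theta_j$ is bounded. Taking $f=\sin$ and using \eqref{balh}, we get $\sum\sin^2\theta_j=O(1/A)$. Using \eqref{balh} again,
\begin{equation}\label{linp}
\sum_jp_jf(\theta_j)=O\big(\sqrt A\,\|f\|_{C^1}\big).
\end{equation}

Thus the indices split into sets $J_0$ and $J_\pi$, according to whether $\theta_j$ tends to $0$ or to $\pi$. Let $J$ be either set. Let $\eta$ be a fixed smooth function, equal to $1$ near the corresponding point and to $0$ near the opposite one. Then
\[
\sum_{j\in J}\sum_{l\ne j}c_{jl}(p_j-p_l)=2\sum_{j\in J}S_jp_j+\sum_jp_jf(\theta_j),
\]
where $f(\theta)=\sum_l(\eta(\theta_l)-\eta(\theta))\cot\frac{\theta-\theta_l}2$ is bounded in $C^1$. Sum \eqref{II} over $j\in J$ and apply \eqref{linp}. This gives $\sum_Jp_j(p_j+4S_j)=O(\sqrt A)$. By \eqref{balh},
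\begin{equation}\label{virial}
\sum_{j\in J}p_j\sin\theta_j\to0\qquad\text{for }J=J_0\text{ and for }J=J_\pi .
\end{equation}

On the other hand, $c_{jl}(\sin\theta_j-\sin\theta_l)=\cos\theta_j+\cos\theta_l$. Hence \eqref{balh} implies
\[
\sum_{j\in J_\pi}p_j\sin\theta_j\ge-4\sum_{j\in J_\pi}S_j\sin\theta_j=4|J_\pi|(|J_\pi|-1)+o(1).
\]
So $|J_\pi|\le1$. By \eqref{virial}, the left side of \eqref{I} is $|J_\pi|+o(1)\le1+o(1)$. The right side is at least $\min(m+1-\nu,\nu-1)>1$. This is a contradiction.

c) The hemisphere of area one has curvature $2\pi$. If $w$ solves \eqref{mf}, then away from the $\xi_j$,
\[
-\Delta_g\log T=T-2\rho_2+2\pi(k+m)=T-4\pi .
\]
So the metric $Tg$ has constant curvature $\frac12$. Its double is a metric on the sphere with $2k+(m-k)=k+m$ cone points, each of angle $4\pi$. The developing map has trivial local monodromy, so it is a rational function with exactly $k+m$ critical points, all simple. By the Riemann--Hurwitz formula $k+m$ is even, a contradiction.

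For the last assertion, Proposition~\ref{handles} provides surfaces on which \eqref{mf} has no solution for $V_2\equiv1$ and any $\xi\in\partial\Sigma$. By Proposition~\ref{apriori}, the set of $V_2$ for which \eqref{mf} is solvable for some $\xi\in\partial\Sigma$ is closed among positive $C^2$ functions. So it misses a neighbourhood of $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\rho_2<2\pi$ use Theorem~\ref{thmB}\,a). For $2\pi\le\rho_2\le4\pi$ use Theorem~\ref{thmC}\,a). For $\rho_2>4\pi$ use Theorem~\ref{thmC}\,b) with any $m>\rho_2/2\pi$.
\end{proof}

\section{Appendix}

\subsection{Some estimates}

Let $H_j=G(\cdot,\xi_j)+\frac4{\varrho_j}\chi_j\log|y_j|$. This function is smooth in $(x,\xi_j)$, and equals $H(\cdot,\xi_j)$ where $\chi_j=1$. In the next lemma $\delta_j$ and $\xi_j$ are treated as independent variables.

\begin{lem}\label{exp}
We have
\begin{equation}\label{PU}
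PU_j=-2\chi_j\log(\delta_j^2+|y_j|^2)+\varrho_jH_j+E_j,
\end{equation}
where $E_j$, $\delta_j\partial_{\delta_j}E_j$ and $\partial_{\xi_j}E_j$ are $O(\delta^2|\log\delta|)$ in $C^1(\Sigma)$. For $i\ge1$,
\[
\delta_j\partial_{\delta_j}PU_j=-2PZ_j^0,\qquad\partial_{\xi_j^i}PU_j=\frac4{\delta_j}PZ_j^i+O(\delta^2)\quad\text{in }C^1 .
\]
Uniformly on $\Sigma$,
\[
PZ_j^0=\chi_j(Z_j^0+1)+O(\delta^2|\log\delta|),\qquad PZ_j^i=\chi_jZ_j^i+O(\delta).
\]
\end{lem}
\begin{proof}
We have $E_j=PU_j-\varrho_jG(\cdot,\xi_j)+2\chi_j\log(1+\delta_j^2|y_j|^{-2})$. Its normal derivative vanishes, since the last term is radial in the chart. Its Laplacian consists of the constant $\int\omega_j-\varrho_j=O(\delta^2)$ and of terms of size $O(\delta^2)$ supported where $\nabla\chi_j\ne0$. Its mean is
\[
2\int\chi(|y|/r_0)\log(1+\delta_j^2|y|^{-2})e^{\varphi}\,dy=O(\delta^2|\log\delta|).
\]
Since moving $\xi_j$ translates the chart, these bounds persist under $\delta_j\partial_{\delta_j}$ and $\partial_{\xi_j}$. Elliptic estimates give the first claim. The second follows by differentiating $\omega_j$. The third follows from the second by differentiating \eqref{PU}.
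\end{proof}

\begin{lem}\label{err}
Let $E=\sum_lE_l$. On the set $\{\chi_j=1\}$,
\begin{equation}\label{Rform}
\cR=\omega_j\big(e^{\tau_j-\tau_j(\xi_j)+E}-1\big).
\end{equation}
Outside these sets, $\cR=O(\delta^2)$. Moreover $\|\cR\|_{L^1}=O(\delta)$, and for $f\in H^1\cap L^\infty$,
\begin{equation}\label{Gest}
\begin{gathered}
\|\cG(\omega f)\|_*+\|\cG(\dot\omega f)\|_*\lesssim\|f\|_{H^1},\qquad\|(PZ_j^i)^{\textstyle\cdot}\|_*\lesssim1,\\
\|\cG(\cR f)\|_*+\|\cG(\dot\cR f)\|_*\lesssim\delta\|f\|_{L^\infty}.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The first two claims follow from \eqref{PU} and the choice of $\delta_j$. The exponent in \eqref{Rform} and its dot derivative are $O(|y_j|+\delta)$. With $d_j=d_g(\cdot,\xi_j)$ we therefore have
\[
|\omega|+|\dot\omega|+|(\omega_jZ_j^i)^{\textstyle\cdot}|\le C\sum_l\frac{\delta^2}{(\delta^2+d_l^2)^2},\qquad
|\cR|+|\dot\cR|\le C\sum_l\frac{\delta^2}{(\delta^2+d_l^2)^{3/2}} .
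\]
For $p\ge1$ the right sides have $L^p$ norms $O(\delta^{2/p-2})$ and $O(\delta^{2/p-1})$. Now use $\|\cG f\|_*\le C_p\|f\|_{L^p}$ with $p>1$ close to $1$, together with the H\"older and Sobolev inequalities.
\end{proof}

\subsection{Compactness for the mean field equation}

We quote two results. The first is due to Brezis--Merle \cite{BrM} and Li--Shafrir \cite{LS} for $\alpha=0$, and to Bartolucci--Tarantello \cite{BT} and Tarantello \cite{T05} for $\alpha=1$.

\begin{thm}\label{quant}
Let $\alpha\in\{0,1\}$ and $-\Delta u_n=|y|^{2\alpha}h_ne^{u_n}$ in a disc. Assume that $\log h_n$ is bounded in $C^{0,1}$ and that the right sides are bounded in $L^1$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] The sequence $u_n$ is locally bounded.
\item[(ii)] $u_n\to-\infty$ locally uniformly off a finite, possibly empty, set. The right sides converge to a sum of Dirac masses on that set, with weights in $8\pi\N$.
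\end{itemize}
\end{thm}

Even reflection preserves Lipschitz bounds. So the theorem applies to \eqref{mf} in boundary charts, once the smooth term has been absorbed in $h_n$. A boundary concentration point then carries a mass in $4\pi\N$. The two alternatives exclude each other on overlapping charts, so the same one holds throughout a connected surface.

The second result is Suzuki's inequality \cite{Su}. If $u\in C^2(\overline{B_r})$, $-\Delta u\le e^u$ and $M=\int_{B_r}e^u<8\pi$, then $u(0)$ is at most the mean of $u$ on $\partial B_r$ minus $2\log(1-M/8\pi)$. Averaging over smaller radii and using Jensen's inequality gives
\begin{equation}\label{suz}
\pi r^2e^{u(0)}\le M(1-M/8\pi)^{-2}.
\end{equation}
This remains true for $u=u_0+s$, where $u_0\in C^2$, $-\Delta u_0\le e^u$ and $s$ is subharmonic. Indeed, the radial mollifications of $s$ decrease to $s$.

\begin{prop}\label{apriori}
Let $\Omega$ be a connected component of $\Xi$. Assume that $\rho_2<2\pi$, or that $\rho_2\notin2\pi\N$ and $\Omega$ is compact. Then $T(\xi,w)\le C$ for all solutions of \eqref{mf} with $\xi\in\Omega$. The bound is uniform for nearby values of $\rho_2$ and for $\log V_2$ in a bounded subset of $C^2$.
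\end{prop}
\begin{proof}
Let $\rho_2<2\pi$. Work in a chart centred at any point of $\Sigma$, reflected if it is a boundary chart. The functions $-G(\cdot,\xi_j)$ have Laplacian bounded below and zero normal derivative. So there is a constant $A$, independent of $\xi$, such that $\log\tilde V_\xi+\varphi+A(|y_2|+|y|^2)$ is subharmonic. Put
\[
u=\log(Te^\varphi)+A(|y_2|+|y|^2).
\]
Then $u-w$ is subharmonic and $-\Delta w\le Te^\varphi\le e^u$. For a small fixed $r$ we have $\int_{B_{2r}}e^u\le4\rho_2e^{A(2r+4r^2)}<8\pi$. By \eqref{suz}, $T$ is bounded on $B_r$. Finitely many such discs cover $\Sigma$.

If $\Omega$ is compact, the points $\xi_j$ stay apart, and Theorem~\ref{quant} applies to any sequence of solutions. Alternative (ii) would give $2\rho_2=\lim\int_\Sigma T\in4\pi\N$. So (i) holds, and $T$ is bounded.
\end{proof}

\begin{prop}\label{handles}
Let $2\pi<\rho_2<4\pi$, $(k,m)=(0,1)$ and $V_2\equiv1$. There are surfaces of every genus, with $b=1$, on which \eqref{mf} has no solution for any $\xi\in\partial\Sigma$.
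\end{prop}
\begin{proof}
On the hemisphere $(\Sigma_0,g_0)$ this was shown in the proof of Theorem~\ref{thmC}\,a). We attach small handles to $\Sigma_0$.

For each handle take two interior discs $\{|z_\pm|<2r\}$, all disjoint, in which $g_0=e^{\varphi_\pm}|dz_\pm|^2$ and $\varphi_\pm(0)=0$. Remove $\{|z_\pm|\le\eps^2/2r\}$ and identify the remaining annuli by $z_+z_-=\eps^2$. On this neck put
\[
g_\eps=\eta(|z_-|)e^{\varphi_+}|dz_+|^2+\eta(|z_+|)e^{\varphi_-}|dz_-|^2,
\]
where $\eta$ is a cut-off function equal to $1$ on $[0,r]$ and to $0$ near $2r$. Elsewhere let $g_\eps=g_0$. Call the result $\Sigma_\eps$. Let $\Sigma^*$ be $\Sigma_0$ without the centres of the discs. Then $g_\eps\to g_0$ locally smoothly on $\Sigma^*$, and $|\Sigma_\eps|\to1$.

Suppose that, along a sequence $\eps\to0$, equation \eqref{mf} has a solution on $\Sigma_\eps$ rescaled to area one. Let $e^u$ be the density of $T$ with respect to $g_\eps$. Then, in the weak Neumann sense,
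\begin{equation}\label{ue}
-\Delta_{g_\eps}u=e^u-\frac{2\rho_2-2\pi}{|\Sigma_\eps|}-2\pi\delta_{\xi_\eps},\qquad\int e^u=2\rho_2<8\pi .
\end{equation}
Apply Theorem~\ref{quant} on $\Sigma^*$. The mass is too small for an interior concentration point. So $u$ is bounded above on compact subsets of the interior of $\Sigma^*$.

\smallskip\noindent
\emph{Step 1. The function $u$ is bounded above on each neck $\{|z_\pm|\le r\}$.}

Regard the neck as a piece of the curve $z_+z_-=\eps^2$ in $\C^2$. Near the origin, the ratio of $g_\eps$ to the induced metric tends to $1$. Suppose that the maximum $M$ of $u$ on the neck tends to infinity. It is attained at points $x_\eps\to0$. Dilate $\C^2$ by $e^{M/2}$ and replace $u$ by $u-M$. We obtain functions $u\le0$ on pieces of the curves $z_+z_-=s_\eps^2$, where $s_\eps=\eps e^{M/2}$. They satisfy $u(x_\eps)=0$ and $-\Delta u=(1+o(1))e^u+o(1)$. Harnack's inequality lets us pass to the limit wherever the curves converge smoothly. Any limit has mass at most $2\rho_2<8\pi$. There are three cases.

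If $|x_\eps|\to\infty$, the curves seen from $x_\eps$ converge to a plane. The limit solves $-\Delta u=e^u$ on $\C$. This contradicts \eqref{suz} for large radii.

If $x_\eps$ is bounded and $s_\eps\to0$, there is a bounded sequence of points with $|x|\ge1$ and $u(x)\ge-1$. This is clear if $|x_\eps|\ge1$. Otherwise it follows from the maximum principle, because $\Delta|x|^2=4$ on a complex curve, so that $u+|x|^2$ is subharmonic. The limit on one of the coordinate axes is a solution $u\le0$ on $\C\setminus\{0\}$. Its singular part at the origin is $\alpha\log|z|$ with $\alpha\ge0$, which is subharmonic. Again \eqref{suz} gives a contradiction.

If $x_\eps$ is bounded and $s_\eps\to s>0$, write $z_+=se^{t+i\theta}$ on the limit curve. The area form is $2s^2\cosh(2t)\,dt\,d\theta$. The mean $\bar u(t)$ of the limit over $\theta$ is concave, and the mass equals $2\pi(\bar u'(-\infty)-\bar u'(+\infty))$. By Jensen's inequality, $e^{\bar u}\cosh2t$ is integrable. So $\bar u'(-\infty)\ge2$ and $\bar u'(+\infty)\le-2$. The mass is then at least $8\pi$, a contradiction.

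\smallskip\noindent
\emph{Step 2. Passage to the hemisphere.}

By Step 1, no mass is lost at the centres of the discs. Alternative (ii) of Theorem~\ref{quant} on $\Sigma^*$ would therefore give $2\rho_2\in4\pi\N$, which is false. So $u$ converges to a solution of the limit of \eqref{ue} on $\Sigma^*$, with mass $2\rho_2$. It is bounded above near the punctures. Its singular part at each puncture is thus $\alpha\log|z_\pm|$ with some $\alpha\ge0$. Integrating the equation over $\Sigma_0$ shows that these numbers $\alpha$ have sum zero. So they all vanish, and the singularities are removable. We have found a solution of \eqref{mf} on the hemisphere, which is impossible.
\end{proof}

\end{document}
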